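\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\hfill$\Box$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}

\begin{document}

\title{A short proof of the $L^p$ estimates for the Caffarelli-Silvestre extension operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Metafune, Negro and Spina on generation, domain and maximal regularity for
\begin{equation*}
\mathcal L =\Delta_{x} +D_{yy}+\frac{c}{y}D_y-\frac{b}{y^2}
\end{equation*}
in $L^p(\R^{N+1}_+;y^mdxdy)$, in the whole range of the parameters. One scalar Mellin multiplier in the variable $y$ transforms $\mathcal L$ into a Laplacian acting on partially radial functions.

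\bigskip\noindent
Mathematics subject classification (2020): 47D07, 35J70, 42A45.
\par
\noindent Keywords: Bessel operators, maximal regularity, Mellin multipliers, transplantation.
\end{abstract}

\section{Introduction}
This paper contains a short proof of the elliptic and parabolic $L^p$ estimates for the singular operators
$$
\mathcal L=\Delta_x+L_y,\qquad L_y=D_{yy}+\frac cy D_y-\frac b{y^2},
$$
where $x\in\R^N$, $y>0$ and $b,c\in\R$. For $b=0$ we write $B_c$ in place of $L_y$ and $\mathcal B_c=\Delta_x+B_c$ in place of $\mathcal L$. These are the operators by which Caffarelli and Silvestre \cite{CS} realize the fractional Laplacians as Dirichlet-to-Neumann maps.

The result in question is due to Metafune, Negro and Spina \cite{MNS}. Let $1<p<\infty$, $m\in\R$ and
\begin{equation}\label{param}
\sigma=\frac{m+1}{p},\qquad D=b+\Big(\frac{c-1}{2}\Big)^2,\qquad s_{1}=\frac{c-1}{2}-\sqrt D,\qquad s_{2}=\frac{c-1}{2}+\sqrt D .
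\end{equation}
They consider $\mathcal B_c$ with Neumann boundary conditions for $0<\sigma<c+1$, and $\mathcal L$ with Dirichlet boundary conditions for $D\ge0$ and $s_1<\sigma<s_2+2$. In both cases they obtain a bounded analytic semigroup of angle $\pi/2$ in $L^p(\R^{N+1}_+;y^mdxdy)$, with maximal regularity, whose generator has domain $D(\Delta_x)\cap D(L_y)$. In particular
$$
\|\Delta_xu\|_p+\|L_yu\|_p\le C\|\mathcal Lu\|_p,\qquad \|D_tv\|_p+\|\mathcal Lv\|_p\le C\|(D_t-\mathcal L)v\|_p .
$$
They also determine when the mixed derivatives, and when all second derivatives, are $p$-summable. We prove all these statements. Theorem \ref{Neumann} below corresponds to \cite[Proposition 8.12, Theorem 8.13]{MNS}, and Theorem \ref{Dirichlet} to \cite[Propositions 8.5, 8.6, Theorems 8.7, 8.8, Corollary 8.10]{MNS}.

The proof in \cite{MNS} starts from the heat kernel of $L_y$, written through Bessel functions, and from pointwise bounds for it and for its gradient. Muckenhoupt weighted estimates and extrapolation then give $\mathcal R$-boundedness, and the operator valued Mikhlin theorem concludes. The later papers \cite{MNS1,MNS2}, which allow powers of $y$ in front of $\Delta_x$ and $L_y$, also rest on $\mathcal R$-boundedness. For $b=0$ and Neumann conditions, Dong and Phan \cite{DP1,DP2} treat variable coefficients by Moser iteration, boundary Lipschitz and Schauder estimates and the Fefferman-Stein theorem. For $N=0$ and $c=0$, Betancor and de Le\'on-Contreras \cite{BL} use parabolic singular integrals and compare the Bessel kernel with the Gaussian one.

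None of these tools is needed here, and the reason can be explained in a few lines. If $k$ is a positive integer, $\mathcal B_k$ is the Laplacian of $\R^N\times\R^{k+1}$ on functions which are radial in the second variable, and the classical theory applies. To pass from $c$ to $k$ we look for an operator $T$, acting only on $y$, such that $B_kT=TB_c$. Since $B_cy^{-\zeta}=\zeta(\zeta+1-c)y^{-\zeta-2}$, we try $Ty^{-\zeta}=M(\zeta)y^{-\zeta-a}$ and find the condition
\begin{equation}\label{funct}
(\zeta+a)(\zeta+a+1-k)\,M(\zeta)=\zeta(\zeta+1-c)\,M(\zeta+2).
\end{equation}
By $\Gamma(z+1)=z\Gamma(z)$ this holds, for any $a$, with
\begin{equation}\label{defM}
M(\zeta)=\frac{\Gamma\big(\frac{\zeta+a}{2}\big)\,\Gamma\big(\frac{c+1-\zeta}{2}\big)}{\Gamma\big(\frac{\zeta}{2}\big)\,\Gamma\big(\frac{k+1-a-\zeta}{2}\big)} .
\end{equation}
For $a=(k-c)/2$ the growth of the four factors on vertical lines cancels, and $T$ is an isomorphism between two weighted $L^p$ spaces. As $T$ commutes with $\Delta_x$ and $D_t$, the operator $\mathcal B_c$ is \emph{similar} to $\mathcal B_k$. Generation, angle, domain and maximal regularity are therefore transferred all at once. The potential $b/y^2$ is removed by multiplying by $y^{s_1}$, as in \cite{MNS}.

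The operator $T$ is not new. Up to powers of $y$ it is the product of the Hankel transforms of orders $(k-1)/2$ and $(c-1)/2$, and its boundedness is the transplantation theorem of Guy \cite{Guy}, with the weights of \cite{Stempak,NS}. The treatment of such products as Mellin multipliers goes back to Rooney \cite{Rooney}. The work closest to ours in spirit is that of Stempak and Trebels \cite{ST}, who use transplantation to move radial Fourier multipliers between different dimensions. The same operators appear for Schr\"odinger operators with critical potentials \cite{BPST,MSZ,DGZ}, and intertwining operators for singular elliptic equations are the subject of \cite{KS}. Our contribution is to observe that $T$ maps domain onto domain in the whole range $0<\sigma<c+1$, and that this fact yields the theorem of \cite{MNS}. The method depends on the exact form of $L_y$, and it does not produce the pointwise kernel bounds of that paper.

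We prove all we need about $T$ in Section 2, with no use of Hankel transforms or Bessel functions. Section 3 deals with $\mathcal B_k$, Section 4 contains the main theorems and Section 5 comments on the boundary conditions. The only results of harmonic analysis taken for granted are scalar and unweighted: Mikhlin's theorem on the real line and the $L^p$ estimates for $\Delta$ and $D_t-\Delta$ in the whole space. Two elementary inequalities, due to Hardy and to Stein, are proved in the Appendix.

\bigskip
\noindent\textbf{Notation.} Throughout, $N\ge0$, $1<p<\infty$ and $\sigma=(m+1)/p$. The symbol $L^p_m$ stands for $L^p(\R_+;y^mdy)$ or for $L^p(\R^{N+1}_+;y^mdxdy)$, where $\R_+=(0,\infty)$ and $\R^{N+1}_+=\R^N\times\R_+$, and $W^{k,p}_m$ for the corresponding Sobolev spaces. The power $y^{-\gamma}$ lies in $L^p_m(0,1)$ exactly when $\gamma<\sigma$, and in $L^p_m(1,\infty)$ exactly when $\gamma>\sigma$.

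A bounded analytic semigroup $e^{tA}$ on a Banach space $X$ has maximal regularity if $v(t)=\int_0^te^{(t-r)A}f(r)\,dr$ satisfies $\|D_tv\|+\|Av\|\le C\|f\|$, with norms in $L^q(\R_+;X)$. If this holds for one $q\in(1,\infty)$ then it holds for all, see \cite{Dore}, and we take $q=p$. Maximal regularity, like bounded analyticity in a given sector, is preserved by similarity and by restriction to closed invariant subspaces.

\section{Bessel operators on the half-line}
In this section all functions are defined on $\R_+$, and $B_cu=u''+\frac cyu'$.

\subsection{The domain of $B_c$}
We use the Banach space
$$
E_m=\Big\{u\in W^{2,p}_{loc}(\R_+):\ u,\ \frac{u'}{y},\ u''\in L^p_m\Big\},
$$
normed by the sum of the three $L^p_m$ norms, and the set $\mathcal D$ of all $u\in C_c^\infty([0,\infty))$ which are constant near $0$.

\begin{lem}\label{closed}
Let $0<\sigma<c+1$.
\begin{itemize}
\item[(i)] The norm of $E_m$ is equivalent to the graph norm of $B_c$. Hence $(B_c,E_m)$ is closed in $L^p_m$.
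\item[(ii)] $\mathcal D$ is dense in $E_m$.
\end{itemize}
\end{lem}
{\sc Proof.} (i) Let $u\in E_m$. Hardy's inequality, Lemma \ref{Hardy}, with $w=y^cu'$ and $\gamma=c+1$ gives $\|u'/y\|_{L^p_m}\le C\|B_cu\|_{L^p_m}$. The bound for $u''=B_cu-cu'/y$ follows.

(ii) Let $\eta\in\mathcal D$ be equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. If $u\in E_m$, then $\eta(y/j)u\to u$ in $E_m$ by dominated convergence, since $j^{-1}|\eta'(y/j)u'|\le C|u'/y|$. We may thus assume that $u$ vanishes for large $y$. Set
$$
u_j(y)=-\int_y^\infty\big(1-\eta(j\rho)\big)u'(\rho)\,d\rho,\qquad w_j=u-u_j .
$$
Then $w_j=0$ for $y\ge2/j$ and $|w_j'/y|+|w_j''|\le C(|u'/y|+|u''|)$, so that $w_j'/y$ and $w_j''$ tend to $0$ in $L^p_m$. So does $w_j$, by Lemma \ref{Hardy} with $\gamma=0$. Finally $u_j$ is constant near $0$, and its mollifications belong to $\mathcal D$ and converge to it in $E_m$. \qed

\subsection{Similarity of $B_c$ and $B_k$}
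Let $c,k\in\R$ and assume that
\begin{equation}\label{range}
a=\frac{k-c}{2},\qquad 0<\sigma<c+1,\qquad 0<\sigma+a<k+1 .
\end{equation}
The last condition follows from the others if $k\ge c$. The map $J_\sigma u(r)=e^{-\sigma r}u(e^{-r})$ is an isometry of $L^p_m$ onto $L^p(\R)$, and $J_{\sigma+a}$ is an isometry of $L^p_{m+ap}$ onto $L^p(\R)$. If $u\in\mathcal D$, then $J_\sigma u$ is a Schwartz function and its Fourier transform is $\mathcal FJ_\sigma u(\tau)=\widehat u(\sigma+i\tau)$, where
$$
\widehat u(\zeta)=\int_0^\infty u(y)y^{\zeta-1}\,dy
$$
is the Mellin transform. With $M$ as in \eqref{defM} and $\mu(\tau)=M(\sigma+i\tau)$ we define $T=J_{\sigma+a}^{-1}\,\mathcal F^{-1}\mu\,\mathcal F\,J_\sigma$, that is
\begin{equation}\label{defT}
Tu(y)=\frac1{2\pi i}\int_{\Rp\zeta=\sigma}M(\zeta)\,\widehat u(\zeta)\,y^{-\zeta-a}\,d\zeta,\qquad u\in\mathcal D .
\end{equation}
We recall Mikhlin's theorem on the line: if $\mu\in C^1(\R)$ and $\mu(\tau)$, $\tau\mu'(\tau)$ are bounded, then $\mathcal F^{-1}\mu\,\mathcal F$ is bounded in $L^p(\R)$, see \cite[Chapter IV]{SteinBook}.

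\begin{lem}\label{iso}
Under \eqref{range}, $T$ is an isomorphism of $L^p_m$ onto $L^p_{m+ap}$. Its inverse is given by the same construction, with $(k,c,\sigma+a)$ in place of $(c,k,\sigma)$.
\end{lem}
{\sc Proof.} By \eqref{range}, the four arguments of $\Gamma$ in \eqref{defM} have positive real part when $\Rp\zeta=\sigma$. Hence $\mu$ is smooth. Let $\psi=\Gamma'/\Gamma$. By Stirling's formula \cite[(5.11.9), (5.11.2)]{NIST}, as $|\tau|\to\infty$ and uniformly for bounded real $\alpha$,
$$
|\Gamma(\alpha+i\tau)|\sim\sqrt{2\pi}\,|\tau|^{\alpha-\frac12}e^{-\frac\pi2|\tau|},\qquad \psi(\alpha+i\tau)=\log(i\tau)+O(|\tau|^{-1}).
$$
Since $a+c=k-a$, the two arguments in the numerator of $M$ have the same sum as those in the denominator. Therefore
\begin{equation}\label{Mbounded}
|M(\zeta)|\to1\quad\text{as }|\Ip\zeta|\to\infty,\ \text{uniformly in every vertical strip.}
\end{equation}
Moreover, for $\zeta=\sigma+i\tau$, both brackets in
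$$
2\,\frac{M'(\zeta)}{M(\zeta)}=\Big[\psi\big(\tfrac{\zeta+a}2\big)-\psi\big(\tfrac\zeta2\big)\Big]-\Big[\psi\big(\tfrac{c+1-\zeta}2\big)-\psi\big(\tfrac{k+1-a-\zeta}2\big)\Big]
$$
are $O(|\tau|^{-1})$. Thus $T$ is bounded, by Mikhlin's theorem. Replacing $(c,k,\sigma)$ with $(k,c,\sigma+a)$ changes $a$ into $-a$, preserves \eqref{range} and changes $\mu$ into $1/\mu$. This gives the bounded inverse. \qed

\begin{prop}\label{intertwine}
Under \eqref{range}, $T$ is an isomorphism of $E_m$ onto $E_{m+ap}$ and
$$B_kTu=TB_cu,\qquad u\in E_m .$$
\end{prop}
{\sc Proof.} Let first $u\in\mathcal D$ and $v=Tu$. Since $u'\in C_c^\infty(\R_+)$, the function $h(\zeta)=-\int_0^\infty u'(y)y^\zeta\,dy$ is entire and decays faster than any power of $|\Ip\zeta|$ in every vertical strip. Integrating by parts we get
\begin{equation}\label{parts}
\zeta\,\widehat u(\zeta)=h(\zeta)\quad(\Rp\zeta>0),\qquad \widehat{B_cu}(\zeta+2)=(\zeta+1-c)\,h(\zeta).
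\end{equation}
Differentiation of \eqref{defT} gives
$$
v'(y)=-\frac1{2\pi i}\int_{\Rp\zeta=\sigma}F(\zeta)\,y^{-\zeta-a-1}\,d\zeta,
$$
where
$$
F(\zeta)=\frac{\zeta+a}{\zeta}\,M(\zeta)h(\zeta)=\frac{\Gamma\big(\frac{\zeta+a}{2}+1\big)\,\Gamma\big(\frac{c+1-\zeta}{2}\big)}{\Gamma\big(\frac{\zeta}{2}+1\big)\,\Gamma\big(\frac{k+1-a-\zeta}{2}\big)}\,h(\zeta).
$$
As $1/\Gamma$ is entire, $F$ is holomorphic in the strip $-a-2<\Rp\zeta<c+1$, which by \eqref{range} contains $\sigma-2\le\Rp\zeta\le\sigma$. In this last strip $F$ is rapidly decreasing by \eqref{Mbounded}, and so are its derivatives by Cauchy's estimates. We move the line of integration to $\Rp\zeta=\sigma-2$ and replace $\zeta$ with $\zeta-2$. Dividing by $y$, or differentiating once more, we obtain
\begin{align*}
\frac{v'(y)}{y}&=-\frac1{2\pi i}\int_{\Rp\zeta=\sigma}F(\zeta-2)\,y^{-\zeta-a}\,d\zeta,\\
v''(y)&=\frac1{2\pi i}\int_{\Rp\zeta=\sigma}(\zeta+a-1)F(\zeta-2)\,y^{-\zeta-a}\,d\zeta .
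\end{align*}
Hence $J_{\sigma+a}(v'/y)$ and $J_{\sigma+a}v''$ are Schwartz functions, and $v\in E_{m+ap}$. By \eqref{funct} and \eqref{parts},
$$
(\zeta+a-1-k)F(\zeta-2)=(\zeta-1-c)M(\zeta)h(\zeta-2)=M(\zeta)\,\widehat{B_cu}(\zeta),
$$
and this says that $v''+kv'/y=TB_cu$.

Let now $u\in E_m$, and choose $u_j\in\mathcal D$ converging to $u$ in $E_m$. Then $Tu_j\to Tu$ and $B_kTu_j=TB_cu_j\to TB_cu$ in $L^p_{m+ap}$. By Lemma \ref{closed}(i), $Tu\in E_{m+ap}$, $B_kTu=TB_cu$ and $T:E_m\to E_{m+ap}$ is bounded. By Lemma \ref{iso} the same argument applies to $T^{-1}$. \qed

\section{The operator $\mathcal B_k$ for integer $k$}
Let $n\ge2$ be an integer. We denote the points of $\R^N\times\R^n$ by $(x,Y)$ and the Laplacian in all $N+n$ variables by $\Delta$. We use the following classical facts, see \cite{SteinBook,Krylov}.
\begin{itemize}
\item[(a)] For every $\phi<\pi/2$, the operators $e^{z\Delta}$, $|\arg z|\le\phi$, are uniformly bounded in $L^p(\R^{N+n})$.
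\item[(b)] For $|\alpha|\le2$, the operator $D^\alpha(1-\Delta)^{-1}$ is bounded in $L^p(\R^{N+n})$.
\item[(c)] The operator $f\mapsto\Delta\int_{-\infty}^te^{(t-r)\Delta}f(r)\,dr$, defined on test functions, is bounded in $L^p(\R\times\R^{N+n})$.
\end{itemize}
First we insert a power of $|Y|$.

\begin{lem}\label{Laplacian}
Let $0<\sigma<n$ and $X=L^p(\R^{N+n};|Y|^{\sigma p-n}dxdY)$. Then $e^{z\Delta}$ is a bounded analytic semigroup of angle $\pi/2$ in $X$, with maximal regularity. Its generator is the distributional Laplacian on
$$
\{U\in X:\ \Delta U\in X\}=\{U:\ D^\alpha U\in X\ \text{for }|\alpha|\le2\}.
$$
\end{lem}
{\sc Proof.} Let $g_z$ be the Gauss kernel of $\R^{N+n}$. For $|\arg z|\le\phi$, $|\alpha|\le2$ and some $\delta=\delta(\phi)>0$,
$$
\int_{\R^N}|D^\alpha g_z(x,Y)|\,dx\le C|z|^{-\frac{n+|\alpha|}2}e^{-\delta|Y|^2/|z|}.
$$
For $Y\neq0$, the kernels of the operators in (a), (b), (c) are $g_z$, $\int_0^\infty e^{-t}D^\alpha g_t\,dt$ and $\chi_{\{t>0\}}\Delta g_t$. Now $e^{-t}t^{-|\alpha|/2}\le t^{-1}$ and
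$$
\sup_{t>0}\,t^{-\frac n2}e^{-\delta|Y|^2/t}+\int_0^\infty t^{-\frac n2-1}e^{-\delta|Y|^2/t}\,dt=C|Y|^{-n}.
$$
Stein's inequality, Lemma \ref{Stein}, therefore applies, with $\xi=x$ in the first two cases and $\xi=(t,x)$ in the third. It shows that (a), (b) hold in $X$ and (c) in $L^p(\R;X)$.

Since $\sigma>0$, the Schwartz class $\mathcal S$ embeds continuously and densely into $X$. Since $\sigma<n$, H\"older's inequality shows that $X$ embeds continuously into $L^1_{loc}$ and into $\mathcal S'$. For $f\in\mathcal S$ the map $z\mapsto e^{z\Delta}f\in\mathcal S$ is holomorphic for $\Rp z>0$ and continuous at $0$, so (a) gives the semigroup. The resolvent of its generator at the point $1$ agrees on $\mathcal S$, hence on $X$, with the inverse of $1-\Delta:\mathcal S'\to\mathcal S'$. This yields the first description of the domain, and (b) the second. Maximal regularity follows from (c), by density. \qed

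The intersection of the domains of $\Delta_x$ and $B_c$ in $L^p_m(\R^{N+1}_+)$ is the space
$$
Z_m=\big\{u\in L^p(\R^N;E_m):\ \Delta_xu\in L^p_m\big\},
$$
which does not depend on $c$. Here $\Delta_xu=f$ is meant in the sense of distributions or, equivalently,
\begin{equation}\label{weak}
\int_{\R^N}u(x,\cdot)\,\Delta\varphi(x)\,dx=\int_{\R^N}f(x,\cdot)\,\varphi(x)\,dx\quad\text{in }L^p_m(\R_+),\qquad\varphi\in C_c^\infty(\R^N).
\end{equation}
By \eqref{weak}, $\Delta_x$ commutes with every bounded operator acting on the variable $y$ alone.

\begin{prop}\label{integer}
Let $k\ge1$ be an integer and $0<\sigma<k+1$. Then $(\mathcal B_k,Z_m)$ generates in $L^p_m$ a bounded analytic semigroup of angle $\pi/2$, with maximal regularity. Moreover
\begin{equation}\label{ZW}
Z_m=\Big\{u\in W^{2,p}_m(\R^{N+1}_+):\ \frac{D_yu}{y}\in L^p_m\Big\}.
\end{equation}
\end{prop}
{\sc Proof.} Let $n=k+1$ and $U(x,Y)=u(x,|Y|)$. Up to a constant factor, $u\mapsto U$ is an isometry of $L^p_m$ onto the closed subspace of $X$ formed by the functions which are radial in $Y$. This subspace is invariant under $e^{z\Delta}$. Lemma \ref{Laplacian} thus provides a semigroup in $L^p_m$ with the required properties, whose generator $A$ has domain $\{u\in L^p_m:\Delta U\in X\}$. For $|Y|=y>0$ we have
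$$
\Delta U=\mathcal B_ku,\qquad|\nabla U|=|\nabla u|,\qquad|D^2U|^2=|D^2u|^2+k\Big|\frac{D_yu}{y}\Big|^2 .
$$
By Lemma \ref{Laplacian} again, $D(A)$ is contained in the right hand side of \eqref{ZW}, which in turn is contained in $Z_m$, and $A=\mathcal B_k$ on $D(A)$.

Conversely, let $u\in Z_m$. Then $\Delta_xU\in X$, by \eqref{weak}. For almost every $x$ we have $u(x,\cdot)\in E_m$. Hence $U(x,\cdot)$ belongs to $W^{2,1}_{loc}(\R^n\setminus\{0\})$ and, since $\sigma<n$, it is integrable near $0$ together with its first and second derivatives. As $n\ge2$, a point is removable for Sobolev functions, because almost every line parallel to a coordinate axis avoids it. Therefore $U(x,\cdot)\in W^{2,1}_{loc}(\R^n)$, and the distribution $\Delta_YU$ is the function $(B_ku)(x,|Y|)\in X$. Thus $u\in D(A)$. \qed

\section{Generation, domain and maximal regularity}

\subsection{$\mathcal B_c=\Delta_x+B_c$ with Neumann boundary conditions}

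\begin{teo}\label{Neumann}
Let $c>-1$ and $0<\frac{m+1}p<c+1$. Then $\mathcal B_c$, with domain
$$
Z_m=\Big\{u\in W^{2,p}_m(\R^{N+1}_+):\ \frac{D_yu}{y}\in L^p_m\Big\},
$$
generates in $L^p_m$ a bounded analytic semigroup of angle $\pi/2$, with maximal regularity. The set $C_c^\infty(\R^N)\otimes\mathcal D$ is a core and
\begin{equation}\label{estN}
\|D^2u\|_{L^p_m}+\|y^{-1}D_yu\|_{L^p_m}\le C\|\mathcal B_cu\|_{L^p_m},\qquad u\in Z_m .
\end{equation}
Finally, $Z_m=W^{2,p}_m$ if $\frac{m+1}p>1$, and $Z_m=\{u\in W^{2,p}_m:D_yu(\cdot,0)=0\}$ if $\frac{m+1}p<1$.
\end{teo}
{\sc Proof.} Fix an integer $k\ge\max\{c,1\}$, so that \eqref{range} holds, and let $T$ act on the variable $y$. By Lemma \ref{iso}, $T$ is an isomorphism of $L^p_m(\R^{N+1}_+)$ onto $L^p_{m+ap}(\R^{N+1}_+)$, and both $T$ and $T^{-1}$ commute with $\Delta_x$. Proposition \ref{intertwine} then gives
\begin{equation}\label{similar}
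T(Z_m)=Z_{m+ap},\qquad\mathcal B_c=T^{-1}\mathcal B_kT\quad\text{on }Z_m .
\end{equation}
Generation and maximal regularity follow from Proposition \ref{integer}, applied in $L^p_{m+ap}$. Since $\sigma<k+1$, that proposition applies also in $L^p_m$, and gives the description \eqref{ZW} of $Z_m$.

By the closed graph theorem, \eqref{estN} holds with the additional term $C\|u\|_{L^p_m}$ on the right. This term disappears on applying the inequality to $u(\lambda x,\lambda y)$ and letting $\lambda\to\infty$.

By Lemma \ref{closed}(ii), $C_c^\infty(\R^N)\otimes\mathcal D$ is dense in $L^p(\R^N;E_m)$. Convolution in $x$ with a mollifier $\rho_\varepsilon$ preserves this set and is bounded from $L^p(\R^N;E_m)$ to $Z_m$, endowed with the graph norm. Since $\rho_\varepsilon*u\to u$ in $Z_m$ for every $u\in Z_m$, the set is a core.

The last assertion is Lemma \ref{Hardy} with $\gamma=1$ and $w=D_yu(x,\cdot)$, integrated in $x$. \qed

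\subsection{$\mathcal L=\Delta_x+L_y$ with Dirichlet boundary conditions}
Let $D\ge0$ and let $s_1\le s_2$ be as in \eqref{param}. They are the roots of $s^2-(c-1)s-b=0$, so that $L_yy^{-s_i}=0$. The Dirichlet condition selects the behaviour $y^{-s_1}$ at $y=0$. We express it, as in \cite[Proposition 4.4]{MNS}, by setting
$$
Qu=\frac{D_yu}{y}+s_1\frac{u}{y^2},\qquad D(L_{m,p})=\big\{u\in W^{2,p}_{loc}(\R_+):\ u,\ L_yu,\ Qu\in L^p_m\big\}.
$$
We give this space the graph norm of $L_y$, and denote by $\mathcal L_{m,p}$ the operator $\mathcal L$ on the intersection of the two domains,
$$
D(\mathcal L_{m,p})=\big\{u\in L^p(\R^N;D(L_{m,p})):\ \Delta_xu\in L^p_m\big\}.
$$

\begin{teo}\label{Dirichlet}
Let $D\ge0$ and $s_1<\frac{m+1}p<s_2+2$. Then $\mathcal L_{m,p}$ generates in $L^p_m$ a bounded analytic semigroup of angle $\pi/2$, with maximal regularity, and $y^{-s_1}\big(C_c^\infty(\R^N)\otimes\mathcal D\big)$ is a core. Moreover the following hold, the estimates being valid for all $u\in D(\mathcal L_{m,p})$.
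\begin{itemize}
\item[(i)] $D(\mathcal L_{m,p})=\{u\in W^{2,p}_{loc}(\R^{N+1}_+):\ u,\ \nabla_xu,\ D^2_xu,\ L_yu,\ Qu\in L^p_m\}$ and
$$\|D_x^2u\|_{L^p_m}+\|L_yu\|_{L^p_m}+\|Qu\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}.$$
\item[(ii)] If $\frac{m+1}p>s_1+1$, then
$$\|y^{-1}\nabla_xu\|_{L^p_m}+\|D_y\nabla_xu\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}.$$
\item[(iii)] If $\frac{m+1}p>s_1+2$, then $D(\mathcal L_{m,p})=\{u\in W^{2,p}_m:\ y^{-2}u,\ y^{-1}\nabla u\in L^p_m\}$ and
$$\|D^2u\|_{L^p_m}+\|y^{-1}\nabla u\|_{L^p_m}+\|y^{-2}u\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}.$$
\end{itemize}
\end{teo}
{\sc Proof.} Set
$$
v=y^{s_1}u,\qquad\tilde m=m-s_1p,\qquad\tilde\sigma=\frac{\tilde m+1}{p}=\sigma-s_1,\qquad\tilde c=c-2s_1=1+2\sqrt D .
$$
The map $u\mapsto v$ is an isometry of $L^p_m$ onto $L^p_{\tilde m}$, and the hypothesis reads $0<\tilde\sigma<\tilde c+1$. A direct computation gives
$$
L_yu=y^{-s_1}B_{\tilde c}\,v,\qquad Qu=y^{-s_1}\frac{D_yv}{y}.
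$$
Hence $D(L_{m,p})=y^{-s_1}E_{\tilde m}$, with equivalent norms by Lemma \ref{closed}(i), and $\mathcal L_{m,p}$ is similar to $(\mathcal B_{\tilde c},Z_{\tilde m})$. Theorem \ref{Neumann} yields generation, maximal regularity, the core, and the estimate and the inclusion $\subset$ in (i). The opposite inclusion follows from Fubini's theorem.

If $\tilde\sigma>1$, Lemma \ref{Hardy} with $\gamma=1$ and $w=D_{x_i}v(x,\cdot)$ gives $\|y^{-1}\nabla_xv\|_{L^p_{\tilde m}}\le C\|D_y\nabla_xv\|_{L^p_{\tilde m}}$. Since $D_y\nabla_xu=y^{-s_1}(D_y\nabla_xv-s_1y^{-1}\nabla_xv)$, (ii) follows from \eqref{estN}.

If $\tilde\sigma>2$, the same lemma with $\gamma=2$ and $w=v(x,\cdot)$ gives $\|y^{-2}u\|_{L^p_m}\le C\|Qu\|_{L^p_m}$. We then bound $y^{-1}D_yu$ through $Qu$, and $D_{yy}u$ through $L_yu$. Together with (i) and (ii), this is the estimate in (iii). Also $D_yu=y^{-s_1}D_yv-s_1y^{-1}u$ is in $L^p_m$, because $y^{-1}\le1+y^{-2}$. This proves the inclusion $\subset$ in (iii), and the opposite one follows from (i). \qed

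Every subspace of the domain which contains a core is itself a core. In particular $\mathcal L_{m,p}$ is the closure of $\mathcal L$ on $W^{2,p}(\R^N)\otimes D(L_{m,p})$, which is the operator of \cite[Proposition 8.5]{MNS}.

\section{Remarks on the boundary conditions}
This section is not needed for the proofs above. Its purpose is to compare our definitions with those of \cite{MNS}.

\smallskip
In that paper the semigroups are first constructed by forms in $L^2_c$ and then extended to $L^p_m$. One can see directly that ours are the same. Fix $k$ as in the proof of Theorem \ref{Neumann}. For $u\in C_c^\infty(\R_+)$ the integral \eqref{defT} does not depend on $\sigma\in(0,c+1)$, by Cauchy's theorem, and the same is true for $T^{-1}$. By density and \eqref{similar}, the semigroups obtained for different admissible pairs $(p,m)$ agree on the intersection of the spaces. Let now $p=2$ and $m=c$. An integration by parts shows that the operator associated with the form $\int\nabla u\cdot\nabla\overline v\,y^cdxdy$ on $W^{1,2}_c$ agrees with $\mathcal B_c$ on the core $C_c^\infty(\R^N)\otimes\mathcal D$. Both are generators, so they coincide. In particular the semigroups are positive, by the Beurling-Deny criterion.

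If $c\ge1$, a logarithmic cut-off at $y=0$ shows that this core lies in the closure of $C_c^\infty(\R^{N+1}_+)$ in $W^{1,2}_c$. The same argument then identifies $\mathcal B_c$ with the Friedrichs extension from $C_c^\infty(\R^{N+1}_+)$. Now $\tilde c\ge1$, and multiplication by $y^{-s_1}$ is unitary from $L^2_{\tilde c}$ onto $L^2_c$ and preserves $C_c^\infty(\R^{N+1}_+)$. Therefore $\mathcal L_{c,2}$ is the Friedrichs extension of $\mathcal L$, that is, its Dirichlet realization in the variational sense.

\smallskip
The formulas displayed in \cite[Theorems 8.7, 8.8]{MNS} do not mention the condition $Qu\in L^p_m$. It is implicit there, since what is proved is the equality of the domain with $D(\Delta_x)\cap D(L_{m,p})$. It cannot be omitted in general, as the case $b=c=m=0$ shows, but it is automatic when $\sigma\le s_2$. Indeed, in this case $0<\tilde\sigma\le\tilde c-1$. If $v,B_{\tilde c}v\in L^p_{\tilde m}(\R_+)$, Lemma \ref{Hardy} with $w=y^{\tilde c}v'$ and $\gamma=\tilde c+1$ gives $v'=\ell y^{-\tilde c}+yg$ with $g\in L^p_{\tilde m}$. By the same lemma with $\gamma=0$, the function $\int_y^1\rho g(\rho)\,d\rho$ belongs to $L^p_{\tilde m}(0,1)$. Hence so does $\ell y^{1-\tilde c}$, which forces $\ell=0$ and $v'/y\in L^p_{\tilde m}$.

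\section{Appendix: the inequalities of Hardy and Stein}

\begin{lem}\label{Hardy}
Let $\sigma>0$, $\gamma\ne\sigma$, and let $w$ be locally absolutely continuous on $\R_+$ with $y^{1-\gamma}w'\in L^p_m$. Then $w$ has a finite limit $\ell$, at $0$ if $\gamma>\sigma$ and at $\infty$ if $\gamma<\sigma$, and
$$
\|y^{-\gamma}(w-\ell)\|_{L^p_m}\le\frac1{|\gamma-\sigma|}\,\|y^{1-\gamma}w'\|_{L^p_m}.
$$
Moreover $\ell=0$ if and only if $y^{-\gamma}w\in L^p_m$. This is the case when $\gamma<\sigma$ and $w\in L^p_m$.
\end{lem}
{\sc Proof.} Let $f=y^{1-\gamma}w'$, and let $I=(0,1)$ if $\gamma>\sigma$, $I=(1,\infty)$ if $\gamma<\sigma$. Then
$$
y^{-\gamma}\int_{yI}|w'(\rho)|\,d\rho=\int_It^{\gamma-1}|f(ty)|\,dt .
$$
Since $\|f(t\,\cdot)\|_{L^p_m}=t^{-\sigma}\|f\|_{L^p_m}$, Minkowski's inequality bounds the $L^p_m$ norm of the right hand side by $|\gamma-\sigma|^{-1}\|f\|_{L^p_m}$. This gives the existence of $\ell$ and the estimate. The remaining assertions hold because $y^{-\gamma}\notin L^p_m$ and because, for $\sigma>0$, a function in $L^p_m$ cannot have a nonzero limit at $\infty$. \qed

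The next lemma is Stein's theorem on power weights \cite{Stein}, with additional variables $\xi$ on which the weight does not depend.

\begin{lem}\label{Stein}
Let $K$ be a convolution operator, bounded in $L^p(\R^d\times\R^n)$, whose kernel coincides on $\{Y\ne0\}$ with a function $H(\xi,Y)$. Assume that
$$
\|K\|\le A,\qquad\int_{\R^d}|H(\xi,Y)|\,d\xi\le A|Y|^{-n}.
$$
If $0<\sigma<n$, then $K$ is bounded in $L^p(\R^d\times\R^n;|Y|^{\sigma p-n}d\xi dY)$, with norm at most $C(n,p,\sigma)A$.
\end{lem}
{\sc Proof.} For $j\in\Z$ let $\chi_j$ be the characteristic function of $S_j=\R^d\times\{2^j<|Y|<2^{j+1}\}$. We claim that, with unweighted norms,
\begin{equation}\label{blocks}
\|\chi_iK\chi_jf\|_p\le CA\,2^{\frac{ni}{p}+\frac{nj}{p'}-n\max\{i,j\}}\|\chi_jf\|_p .
\end{equation}
For $|i-j|\le1$ this follows from $\|K\|\le A$. For $|i-j|\ge2$ we may assume, by density, that $f\in C_c^\infty(S_j)$. If $(\xi,Y)\in S_i$ and $(\xi',Y')\in S_j$, then $|Y-Y'|\ge2^{\max\{i,j\}-1}$. Young's inequality in $\xi$ and H\"older's inequality in $Y'$ give
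\begin{align*}
\|Kf(\cdot,Y)\|_{L^p(\R^d)}&\le CA\,2^{-n\max\{i,j\}}\int_{\R^n}\|f(\cdot,Y')\|_{L^p(\R^d)}\,dY'\\
&\le CA\,2^{\frac{nj}{p'}-n\max\{i,j\}}\|f\|_p ,
\end{align*}
and \eqref{blocks} follows by taking the $L^p$ norm over $2^i<|Y|<2^{i+1}$.

The weighted norm of $f$ is equivalent to the $\ell^p(\Z)$ norm of the sequence $\nu_j(f)=2^{j(\sigma-\frac np)}\|\chi_jf\|_p$. By \eqref{blocks}, for $f\in L^p$,
$$
\nu_i(Kf)\le CA\sum_{j\in\Z}\kappa_{i-j}\,\nu_j(f),\qquad\kappa_l=2^{\sigma l-n\max\{l,0\}} .
$$
Since $0<\sigma<n$, the sequence $\kappa$ is summable, and Young's inequality on $\Z$ ends the proof. \qed

\end{document}
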